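\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\di}{\,\mathrm d}
\newcommand{\I}{\mathrm i}
\newcommand{\Om}{\varOmega}
\newcommand{\Ga}{\varGamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\lin}{\lambda_{\mathrm{int}}}
\newcommand{\lout}{\lambda_{\mathrm{out}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\X}{\mathcal X}
\newcommand{\WW}{\mathcal W}
\newcommand{\VV}{\mathcal V}
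\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\unf}{\mathcal T_\eps}
\newcommand{\ee}{\boldsymbol e}
\newcommand{\rr}{\mathbf r}
\newcommand{\uz}{\overline u_0}

\begin{document}

\title[Sharp error estimates for concentration and homogenization]
{Sharp error estimates and commutation of concentration and homogenization
for electrical conduction with dielectric membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider electrical conduction in a composite of period $\eps$ whose two
phases are separated by dielectric membranes of relative thickness $\eta\ge0$.
For $\eta=0$ the membranes carry a pseudo-parabolic Laplace--Beltrami
equation, and Amar, Andreucci, Gianni and Timofte proved that the potential
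converges weakly to the solution of a homogenized equation with memory.
Under their assumption on the initial datum, we show that the error in $L^2$
is of order $\eps$, that this order is optimal, and that the unfolded
gradients converge strongly with rate $\sqrt\eps$. The constants depend neither
on the time interval nor on the dielectric constant. The estimates also hold for
thick membranes, uniformly in $\eta$, up to times of order $\eta^{-2}$.
Consequently concentration and homogenization commute, as those authors
expected, and the joint limit is attained with error $O(\eps+\eta)$.

\medskip
\noindent\textsc{AMS-MSC:} 35B27, 35K70, 35B25, 74Q10
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

In many engineered composites, as in biological tissues, two conductors are
kept apart by a thin dielectric coating. Such a material has two small
parameters: the period $\eps$ of the microstructure, and the ratio $\eta$ of the
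thickness of the coating to the period. Macroscopic laws are usually derived
in two steps. The coating is first replaced by a surface (concentration,
$\eta\to0$), and the resulting transmission problem is then averaged
(homogenization, $\eps\to0$). In an actual sample both parameters are positive.
One would therefore like to know how far its potential is from the macroscopic
one, and whether the order of the two steps matters.

Amar, Andreucci, Bisegna and Gianni \cite{AABG04,AABG06} carried out the two
steps for a dielectric constant proportional to $\eta$, which describes cell
membranes. Amar, Andreucci, Gianni and Timofte \cite{AAGT,AAGTw} treated a
dielectric constant proportional to $1/\eta$. In their concentrated model the
potential is continuous, and the jump of the current drives a
Laplace--Beltrami equation for its time derivative. The main theorem of
\cite{AAGT} identifies the weak limit of the potential as $\eps\to0$. It solves
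an equation with memory, which is elliptic for isolated inclusions and
pseudo-parabolic when both phases are connected. The proof is by compactness
and yields no rate. The introduction of \cite{AAGT} also records the expectation
that concentration and homogenization commute.

Quantitative results are available for several neighbouring problems. For heat
conduction with a Laplace--Beltrami interface condition, Amar and Gianni
\cite{AG} obtained the rate $\sqrt\eps$, in $L^2$ and (with a corrector) in
$H^1$, for smooth initial data. Corrector estimates for a different
pseudo-parabolic system, in a perforated domain, are given in \cite{VVM}.
For uniformly elliptic equations in bounded domains the rate $\eps$ in $L^2$ is
known from the work of Griso \cite{G04,G06} and Suslina \cite{Su}. Cherednichenko
and D'Onofrio \cite{CD} proved it in the whole space for a fixed periodic
measure. Fu and Jing \cite{FJ} obtained the rate $\sqrt\eps$ in $H^1$,
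uniformly in a positive contrast parameter, for isolated inclusions of fixed
shape; see also \cite{LD} for rigid inclusions. For planar diffusion with thin,
highly diffusive layers, Huang \cite{Hu} showed that the two limits can be
interchanged. These results do not cover the present model. After a Laplace
transform it has a complex contrast of arbitrary size, carried by a set which
shrinks to a surface and may be connected. We know of no earlier error estimate
or commutation theorem for it.

In this paper we treat thick and concentrated membranes together. We prove that
the homogenization error is $O(\eps)$ for the potential and $O(\sqrt\eps)$ for its
unfolded gradient, in the conductors and on the membranes. This holds in
both geometries of \cite{AAGT}, with no more regularity of the initial datum than
is assumed there, and with an arbitrary square integrable source. For concentrated
membranes the estimates of the potential and of the bulk gradient are global in
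time. They are also uniform in the dielectric constant, so that they cover all the
scalings $\eps^k$ of \cite{AAGT} at once. The order $\eps$ is optimal, and for
generic materials it cannot be improved for any non-zero data. For thick
membranes we show that the potential is within $O(\eps+\eta)$ of the limit found in
\cite{AAGT}, with no relation between $\eps$ and $\eta$. Without a rate, the joint
convergence holds for every smooth periodic geometry, including fibres and layers.

Some of the tools are borrowed. The passage from $\sqrt\eps$ to $\eps$ by duality
follows \cite{G06,Su}, and contour integration of resolvent estimates is used as
in \cite{MS}. Our approximate solution glues local expansions by a partition of
unity, in the spirit of \cite{MB} and of the interpolation operators of \cite{G04}.
Making the gluing functions constant on isolated inclusions is an idea of
\cite{CDL}, also used in \cite{AAGT}. The main work lies in making the estimates
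uniform. This rests on a weighted Poincar\'e inequality which is insensitive to the
thickness, on a summation by parts which replaces flux correctors and sees the
current only near the faces of the cells, and on a square function estimate
which handles long times.

Section~\ref{s:prel} contains the notation, the geometry, the weighted
inequalities and the statements of the results. In Section~\ref{s:conc} we study
the cell problems and let $\eta\to0$ in the homogenized problem. The error estimates
and their optimality are proved in Section~\ref{s:hom}. Section~\ref{s:other}
deals with general geometries and with other scalings.

\section{Preliminaries}\label{s:prel}

\subsection{Tangential derivatives}
On a smooth hypersurface with unit normal $\nu$ and surface measure $\sigma$, we
write $\nabla^B\psi=(I-\nu\otimes\nu)\nabla\psi$ for the tangential gradient and
$\Delta^B$ for the Laplace--Beltrami operator. We call $\mathsf H=\Div\nu$ the mean
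curvature, $\nu$ being extended as a unit field. If the hypersurface is compact and
has no boundary, then
\begin{equation}\label{eq:curv}
\int\nabla^B\psi\di\sigma=\int\mathsf H\,\psi\,\nu\di\sigma .
\end{equation}

\subsection{Geometrical setting}\label{ss:geo}
Let $N\ge2$ and $Y=[0,1)^N$; for periodic objects we identify $Y$ with the torus.
Let $E\subset\R^N$ be a smooth $\ZZ^N$-periodic open set with non-empty boundary,
$\Ga$ the image of $\partial E$ in the torus, and $\nu$ the normal pointing out of $E$.
Given $\lin,\lout>0$, we set $\lambda=\lin$ in $E$ and $\lambda=\lout$ elsewhere.
The two geometries of \cite{AAGT} enter through the following properties.

\smallskip
\noindent(CD) \emph{Connected/disconnected case}: $\overline E\cap\partial Y=\emptyset$.

\smallskip
\noindent(CC) \emph{Connected/connected case}: $\Ga$ is connected and, for some $c>0$,
\begin{equation}\label{eq:CC}
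\int_\Ga|\nabla^B(\xi\cdot y+\psi)|^2\di\sigma\ge c|\xi|^2
\qquad\text{for all $\xi\in\R^N$ and all periodic $\psi\in H^1(\Ga)$.}
\end{equation}

\noindent
Inequality \eqref{eq:CC} is the positivity of the matrix $C^0$ in
\cite[Lemma 4.7]{AAGT}. It holds whenever $\partial E$ is connected, because the
infimum over $\psi$ is attained and $\xi\cdot y+\psi$ cannot be constant on
$\partial E$ if $\xi\ne0$.

Fix $r_0\in(0,1)$ such that the normal coordinates $(y,r)\mapsto y+r\nu(y)$ are a
diffeomorphism on $\Ga\times[-r_0,r_0]$, and fix $\eta_0\in(0,r_0/2]$. For
$0<\eta\le\eta_0$ the membrane is $\Ga^\eta=\{|r|<\eta/2\}$. We put $\Ga^0=\Ga$ and
$E^\eta=Y\setminus\Ga^\eta$. We also fix $d_0\in(0,1/4)$ and set
\[
S=\{y:\ \dist(y_i,\ZZ)\le d_0\text{ for some }i\}.
\]
In case (CD) we take $d_0$ and $\eta_0$ so small that $S\cap\Ga^{\eta_0}=\emptyset$.

Let $\Om\subset\R^N$ be a smooth bounded domain, $\Om_T=\Om\times(0,T)$ and
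$0<\eps\le1$. Boundary layers are denoted by
$L_R=\{x\in\Om:\dist(x,\partial\Om)\le R\eps\}$.
The interface $\Ga^\eps=\Ga^{\eps,0}\subset\Om$ is a smooth compact hypersurface
without boundary, and $\Ga^{\eps,\eta}\subset\Om$ is its tubular neighbourhood of
thickness $\eps\eta$. The conductivity $\lambda^\eps$ takes the values $\lin$ and
$\lout$. We introduce the measures
\[
\di\mu=\begin{cases}\di\sigma|_{\Ga},&\eta=0,\\
\eta^{-1}\di y|_{\Ga^\eta},&\eta>0,\end{cases}
\qquad
\di\mu_\eps=\begin{cases}\eps\di\sigma|_{\Ga^\eps},&\eta=0,\\
\eta^{-1}\di x|_{\Ga^{\eps,\eta}},&\eta>0,\end{cases}
\]
and $\di\rho=\di y|_{E^\eta}+\di\mu$,
$\di\rho_\eps=\di x|_{\R^N\setminus\Ga^{\eps,\eta}}+\di\mu_\eps$.

As in \cite{AAGT}, the periodic structure is altered near $\partial\Om$. We assume
that there are constants $\gamma_1,\gamma_2$, independent of $\eps$ and $\eta$, with the
following two properties. In $\Om\setminus L_{\gamma_1}$, the set $\Ga^{\eps,\eta}$ and
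the function $\lambda^\eps$ are the $\eps$-periodic copies of $\Ga^\eta$ and $\lambda$.
Moreover,
\begin{equation}\label{eq:dens}
\mu_\eps(B_r(x))\le\gamma_2\,\eps\,r^{N-1}\qquad\text{for $x\in\R^N$, $0<r\le\eps$.}
\end{equation}
Condition \eqref{eq:dens} is automatic if one merely removes the inclusions close to
$\partial\Om$. It also holds, for small $\eta_0$, for any modification which keeps the
interface uniformly regular, in the sense that $\Ga^\eps$ has a tubular neighbourhood
of width proportional to $\eps$.

From now on $\gamma$ denotes positive constants which depend only on $N$, $\Om$, $E$,
$\lin$, $\lout$, $\gamma_1$, $\gamma_2$ and on the choices of $r_0,d_0,\eta_0$. Any
further dependence is shown by a subscript.

\subsection{The unfolding operator and some weighted inequalities}\label{ss:ineq}
Let $Dv$ stand for $\nabla v$, except on the interface when $\eta=0$, where it stands
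for $\nabla^Bv$. Thus, for $v$ of class $H^2$, we have $Dv=P\nabla v$ in the cell and
$Dv=P_\eps\nabla v$ in $\Om$, where $P$ and $P_\eps$ are the tangential projections on a
concentrated interface and the identity otherwise. For $s\ge0$ we set
\[
\norm G_{s,U}^2=\int_{U\setminus\Ga^{\eps,\eta}}|G|^2\di x+s\int_U|G|^2\di\mu_\eps .
\]
The same symbol, with $\Ga^\eta$ and $\mu$, is used for functions on the torus. We omit
$U$ when it is $\Om$ or $Y$. If $\eta=0$, functions of class $H^1$ are evaluated on the
interface through their traces, and $\norm{Dv}_{0,U}=\norm{\nabla v}_{L^2(U)}$.
Since $\di x=\eta\di\mu_\eps$ on a thick membrane, for all $\eta\in[0,\eta_0]$ we have
$\norm G_{L^2(U)}\le\norm G_{1,U}$,
$\norm{Dv}_{\eta^2,U}\le\norm{\nabla v}_{L^2(U)}$ and
\begin{equation}\label{eq:CS}
\int_U|G|\,|\nabla v|\di x\le\norm G_{1,U}\norm{Dv}_{\eta^2,U}.
\end{equation}
In the same way, $\xi=\int_Y(\xi+\nabla\psi)\di y$ gives, for periodic $\psi$,
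\begin{equation}\label{eq:mean}
|\xi|\le\gamma\norm{P\xi+D\psi}_{\eta^2}.
\end{equation}

For $k\in\ZZ^N$ let $Y_k=\eps(k+Y)$ and $Q_k=\eps(k+[-1,2]^N)$, and let
$\cK=\{k:Q_k\subset\Om\setminus L_{\gamma_1}\}$. We use the unfolding operator of
\cite{CDG} on the cells with index in $\cK$:
\[
\unf(G)(x,y)=G(\eps k+\eps y)\quad\text{if $x\in Y_k$, $k\in\cK$},\qquad
\unf(G)(x,y)=0\quad\text{otherwise}.
\]
For $\eta=0$ and $y\in\Ga$ this is the boundary unfolding operator. By scaling,
\begin{equation}\label{eq:unf}
\int_{Y_k}\norm{\unf(G)(x,\cdot)}_s^2\di x=\norm G_{s,Y_k}^2,\qquad k\in\cK .
\end{equation}

We shall need the following inequality of Meyers and Ziemer \cite{MZ} (see also
\cite[Section 1.4]{Ma}). If a Radon measure $\rho'$ on $\R^N$ satisfies
$\rho'(B_r(x))\le Kr^{N-1}$ for all balls, then
\begin{equation}\label{eq:MZ}
\int|h|\di\rho'\le c(N)K\int|\nabla h|\di x
\end{equation}
for every Lipschitz function $h$ with compact support. We pass from $L^1$ to $L^2$ by
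the classical device of Maz'ya and Cheeger.

\begin{lemma}\label{l:poinc}
Let $R\ge1$.
\begin{enumerate}
\item[(i)] If $Q$ is a closed cube of side $R\eps$ and $v\in H^1(\R^N)$, there is a
constant $c$ such that
$\norm{v-c}_{1,Q}\le\gamma_R\,\eps\norm{Dv}_{\eta^2,Q}$.
One can take as $c$ the average of $v$ for any measure $\rho'\le\rho_\eps$ on $Q$ whose
mass is at least a fixed multiple of $\eps^N$. Likewise,
$\norm\psi_1\le\gamma\norm{D\psi}_{\eta^2}$ for periodic $\psi$ with $\int\psi\di\mu=0$.
\item[(ii)] There is $R'$, depending on $R$ and $N$, such that for $v\in H^1_0(\Om)$
\[
\norm v_1\le\gamma\norm{Dv}_{\eta^2},\qquad
\norm v_{1,L_R}\le\gamma_R\,\eps\norm{Dv}_{\eta^2,L_{R'}} .
\]
\item[(iii)] For $h\in H^1(\Om)$ we have $\norm h_1\le\gamma\norm h_{H^1(\Om)}$ and
$\norm h_{1,L_R}\le\gamma_R\sqrt\eps\,\norm h_{H^1(\Om)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may rescale to $\eps=1$ and assume that $v$ is real and smooth. By
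\eqref{eq:dens}, the restriction of $\rho_\eps$ to $Q$ satisfies the hypothesis of
\eqref{eq:MZ} with $K=\gamma_R$. Let $c$ be a median of $v$ in $Q$ for the Lebesgue
measure. Then $h=(v-c)|v-c|$ has median zero, so that
$\norm h_{L^1(Q)}\le\gamma_R\norm{\nabla h}_{L^1(Q)}$. Extend $h$ by reflection and
cut-off. From \eqref{eq:MZ} and \eqref{eq:CS} we get
\[
\norm{v-c}^2_{1,Q}\le\gamma_R\int_Q|v-c|\,|\nabla v|\di x
\le\gamma_R\norm{v-c}_{1,Q}\norm{Dv}_{\eta^2,Q}.
\]
The $\rho'$-average of $v$ differs from $c$ by at most $\gamma\norm{v-c}_{1,Q}$, and
$\rho_\eps(Q)\le\gamma_R$; hence it can replace $c$. The periodic case is identical,
because $\mu(Y)\ge\gamma^{-1}$.

(ii) By \eqref{eq:dens} and a covering argument, $\rho_\eps(B_r\cap\Om)\le\gamma r^{N-1}$
for all balls. For $v\in C_c^\infty(\Om)$, apply \eqref{eq:MZ} to $|v|^2$ and use
\eqref{eq:CS}; the first inequality follows by density. For the second, cover $L_R$
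with cubes of side $4R\eps$, centred on $\partial\Om$ and having bounded overlap. The
extension of $v$ by zero vanishes on a fixed fraction of each cube, so (i) applies
with $c=0$.

(iii) Extend $h$ to $H^1(\R^N)$. By (i),
$\norm h_{1,Y_k}\le\gamma(\norm h_{L^2(Y_k)}+\eps\norm{\nabla h}_{L^2(Y_k)})$.
Sum the squares over the cells which meet $\Om$, or $L_R$. In the second case use the
standard bound of $\int|h|^2\di x$ over an $r$-neighbourhood of $\partial\Om$ by
$\gamma r\norm h^2_{H^1(\R^N)}$.
\end{proof}

\subsection{Setting of the problem}\label{ss:pb}
Let $\alpha>0$, $T>0$, and
\[
f\in L^2(\Om_T),\qquad \uz\in H^1_0(\Om)\cap H^2(\Om).
\]
The potential $u^\eta_\eps$ vanishes on $\partial\Om$. For $\eta>0$ it solves
\begin{equation}\label{eq:thick}
\begin{aligned}
-\Div\Big(\lambda^\eps\mathbf 1_{\Om\setminus\Ga^{\eps,\eta}}\nabla u^\eta_\eps
+\frac\alpha\eta\mathbf 1_{\Ga^{\eps,\eta}}\nabla\partial_tu^\eta_\eps\Big)&=f
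&&\text{in }\Om_T,\\
\nabla u^\eta_\eps(\cdot,0)&=\nabla\uz&&\text{in }\Ga^{\eps,\eta},
\end{aligned}
\end{equation}
and for $\eta=0$ it solves
\begin{equation}\label{eq:thin}
\begin{aligned}
-\Div(\lambda^\eps\nabla u^0_\eps)&=f&&\text{in }(\Om\setminus\Ga^\eps)\times(0,T),\\
[u^0_\eps]=0,\qquad-\eps\alpha\Delta^B\partial_tu^0_\eps
&=[\lambda^\eps\nabla u^0_\eps\cdot\nu_\eps]&&\text{on }\Ga^\eps\times(0,T),\\
\nabla^Bu^0_\eps(\cdot,0)&=\nabla^B\uz&&\text{on }\Ga^\eps.
\end{aligned}
\end{equation}
Here $\nu_\eps$ is the normal pointing into the outer phase, and $[\,\cdot\,]$ is the
outer value minus the inner one.

Let $\X^\eps$ be the space of $v\in H^1_0(\Om)$ with $Dv\in L^2(\rho_\eps)$, and $\X_\#$
the space of periodic $H^1$ functions $\psi$ with $D\psi\in L^2(\rho)$. The conditions
on $Dv$ and $D\psi$ are void for $\eta>0$; for $\eta=0$ they say that the trace on the
interface is of class $H^1$. Set
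\[
\WW=\Big\{\psi\in\X_\#:\int\psi\di\mu=0\Big\},\qquad \VV=H^1_0(\Om)\times L^2(\Om;\WW).
\]
On $\X^\eps$ we consider the forms
\[
a(u,v)=\int_{\Om\setminus\Ga^{\eps,\eta}}\lambda^\eps\nabla u\cdot\nabla v\di x,\qquad
b(u,v)=\int_\Om Du\cdot Dv\di\mu_\eps .
\]
For $U=(u,w)\in\VV$ we write $\mathcal DU=P(y)\nabla u(x)+D_yw(x,y)$, and we use the
same letters for the forms
\[
a(U,U')=\int_\Om\int_{E^\eta}\lambda\,\mathcal DU\cdot\mathcal DU'\di y\di x,\qquad
b(U,U')=\int_\Om\int_Y\mathcal DU\cdot\mathcal DU'\di\mu\di x .
\]
By Lemma~\ref{l:poinc} and \eqref{eq:mean}, $a+b$ is coercive on both spaces.

\begin{defin}\label{d:sol}
The solution of \eqref{eq:thick} or \eqref{eq:thin} is the function
$u^\eta_\eps\in L^2(0,T;\X^\eps)$ such that, for a.e.\ $t$ and all $v\in\X^\eps$,
\begin{equation}\label{eq:micro}
\alpha\,b(u^\eta_\eps(t)-\uz,v)+\int_0^ta(u^\eta_\eps,v)\di t'
=\int_0^t\!\!\int_\Om fv\di x\di t' .
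\end{equation}
The homogenized solution is the pair $U^\eta=(u^\eta,w^\eta)\in L^2(0,T;\VV)$ such that,
for a.e.\ $t$ and all $U'=(v,\psi)\in\VV$,
\begin{equation}\label{eq:macro}
\alpha\,b\big(U^\eta(t)-(\uz,0),U'\big)+\int_0^ta(U^\eta,U')\di t'
=\int_0^t\!\!\int_\Om fv\di x\di t' .
\end{equation}
\end{defin}

Existence and uniqueness are checked in Subsection~\ref{ss:lap}. These identities are
the time-integrated forms of the weak formulations of \cite{AAGT,AAGTw}. In
particular, for $\eta=0$ and $f=0$ the pair $(u^0,w^0)$ is that of
\cite[Theorem 4.4]{AAGT}, up to the normalization of the mean of $w^0$. Hence $u^0$ is
the limit in the main theorem \cite[Theorem 2.15]{AAGT}, where it is shown to solve
an equation of the form
\[
-\Div\Big(C^0\nabla u^0_t+(\lambda_0I+A^0)\nabla u^0
+\int_0^tB^0(t-t')\nabla u^0(t')\di t'\Big)=F .
\]

We measure the data by
\[
\cN=e^{\eta^2T/\alpha}\big(\norm f_{L^2(\Om_T)}+\sqrt\alpha\,\norm\uz_{H^2(\Om)}\big).
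\]
Recall that $\gamma$ is independent of $\eps$, $\eta$, $\alpha$, $T$ and the data. Our
principal result reads as follows.

\begin{thm}\label{t:main}
Assume {\rm(CD)} or {\rm(CC)}. For all $\eps\in(0,1]$, $\eta\in[0,\eta_0]$, $\alpha>0$ and
$T>0$,
\begin{equation}\label{eq:L2}
\norm{u^\eta_\eps-u^\eta}_{L^2(\Om_T)}\le\gamma\,\eps\,\cN ,
\end{equation}
and $\cR=\unf(Du^\eta_\eps)-P\nabla u^\eta-D_yw^\eta$ satisfies
\begin{equation}\label{eq:H1}
\int_{\Om_T}\Big(\int_{E^\eta}|\cR|^2\di y
+\frac\alpha{\alpha+T}\int_Y|\cR|^2\di\mu\Big)\di x\di t\le\gamma\,\eps\,\cN^2 .
\end{equation}
If $f=0$, then for a.e.\ $t>0$ with $\eta^2t\le\alpha$ we also have
\begin{equation}\label{eq:point}
\norm{u^\eta_\eps(t)-u^\eta(t)}_{L^2(\Om)}
\le\gamma\,\eps\,(1+t/\alpha)^{-1/2}\norm\uz_{H^2(\Om)} .
\end{equation}
\end{thm}

For $\eta=0$, which is the setting of \cite[Theorem 2.15]{AAGT}, the exponential factor
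in $\cN$ equals $1$. One may then let $T\to\infty$, and \eqref{eq:point} holds on the
whole half-line.

\begin{thm}\label{t:joint}
Under the assumptions of Theorem~\ref{t:main},
\begin{equation}\label{eq:eta}
\norm{u^\eta-u^0}_{L^2(0,T;H^1_0(\Om))}\le\gamma\,\eta\,(1+T/\alpha)\,\cN ,
\end{equation}
and therefore
\begin{equation}\label{eq:joint}
\norm{u^\eta_\eps-u^0}_{L^2(\Om_T)}\le\gamma\big(\eps+\eta(1+T/\alpha)\big)\cN .
\end{equation}
\end{thm}

In \cite[Theorems 3.1 and 2.15]{AAGT} the function $u^0$ is reached by letting first
$\eta\to0$ and then $\eps\to0$. By \eqref{eq:L2} and \eqref{eq:eta} the opposite order
gives the same limit, and by \eqref{eq:joint} so does every other path.

\begin{thm}\label{t:sharp}
Assume {\rm(CD)} or {\rm(CC)}, and $\lin\ne\lout$. Fix $\alpha$, $T$ and
$(f,\uz)\ne(0,0)$. If the mean curvature of $\Ga$ is not constant, or if $\uz=0$, then
\[
\liminf_{\eps\to0}\ \eps^{-1}\norm{u^0_\eps-u^0}_{L^2(\Om_T)}>0 .
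\]
\end{thm}

The last theorem requires neither (CD) nor (CC), but it gives no rate.

\begin{thm}\label{t:general}
Let $E$ be any smooth periodic set as in Subsection~\ref{ss:geo}, and fix $\alpha$, $T$,
$f$ and $\uz$. Then
\[
\lim_{\eps\to0}\ \sup_{0\le\eta\le\eta_0}\norm{u^\eta_\eps-u^\eta}_{L^2(\Om_T)}=0,
\qquad\lim_{\eta\to0}\norm{u^\eta-u^0}_{L^2(\Om_T)}=0 .
\]
In particular $u^\eta_\eps\to u^0$ in $L^2(\Om_T)$ as $(\eps,\eta)\to(0,0)$.
\end{thm}

The substitution $t=\alpha t'$ replaces $(\alpha,T)$ with $(1,T/\alpha)$ and preserves all
these statements. \emph{In the proofs we therefore take $\alpha=1$.}

\section{Concentration of the homogenized problem}\label{s:conc}

\subsection{Laplace transform}\label{ss:lap}
Functions are now complex valued, and the dot product and the forms $a,b$ are extended
bilinearly. For $p\in\C\setminus(-\infty,0]$ let $q_p=a+pb$. We define two coefficients,
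in $\Om$ as well as in the cell, by
\[
\Lambda_p=\lambda,\quad g=-\lambda\quad\text{off the membrane};\qquad
\Lambda_p=p,\quad g=1\quad\text{on the membrane},
\]
with $\lambda^\eps$ in place of $\lambda$ in $\Om$. On $\X^\eps$ we then have
$q_p(u,v)=\int\Lambda_pDu\cdot Dv\di\rho_\eps$. We use the symbol $q_p$ also for the
corresponding integral over $Y$. With $\theta_p=\frac12\arg p$,
\begin{equation}\label{eq:coerc}
\re\big(e^{-\I\theta_p}q_p(v,\bar v)\big)
=\cos\theta_p\,\big(a(v,\bar v)+|p|\,b(v,\bar v)\big).
\end{equation}
Hence $q_p$ is invertible, and its inverse is holomorphic in $p$. In the region
\[
\Sigma_\eta=\{p\ne0:\ |\arg p|\le3\pi/4,\ |p|\ge\eta^2\}
\]
it is bounded and coercive for the norm $\norm{Dv}_{|p|}$, with uniform constants. This
norm dominates $\norm{Dv}_{\eta^2}$, so that Lemma~\ref{l:poinc} is available.

Extend $f$ by zero for $t>T$ and denote Laplace transforms by a hat. The transform of
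\eqref{eq:micro} is $q_p(\hat u^\eta_\eps,v)=\int\hat fv\di x+b(\uz,v)$. Equivalently,
\begin{equation}\label{eq:phi}
\hat u^\eta_\eps=\phi+z_\eps,\qquad\phi=\frac\uz{1+p},
\end{equation}
where $z_\eps\in\X^\eps$ solves
\begin{equation}\label{eq:zeps}
q_p(z_\eps,v)=\int_\Om\hat fv\di x+\int_\Om g\,D\phi\cdot Dv\di\rho_\eps,
\qquad v\in\X^\eps .
\end{equation}
By \eqref{eq:coerc}, $\phi+z_\eps$ belongs to the $\X^\eps$-valued Hardy space of every
half-plane $\re p>p_0>0$. The Paley--Wiener theorem \cite[Section 1.8]{ABHN} then gives
a solution of \eqref{eq:micro}. If $v$ is the time primitive of a solution with zero
data, then $\frac12\frac{\mathrm d}{\mathrm dt}b(v,\bar v)+a(v,\bar v)=0$ and $v(0)=0$,
whence $v=0$. The same two arguments apply to \eqref{eq:macro}.

To return to the time variable we shall use the line
\begin{equation}\label{eq:line}
p=p_0+\I\tau,\qquad p_0=\eta^2+1/T,\qquad\tau\in\R,
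\end{equation}
which lies in $\Sigma_\eta$. For Hilbert space valued functions, Plancherel's theorem gives
\begin{equation}\label{eq:planch}
\int_0^T\norm{h(t)}^2\di t\le\gamma e^{2\eta^2T}\int_\R\norm{\hat h(p_0+\I\tau)}^2\di\tau .
\end{equation}

Given a field $G\in L^2(\mu_\eps)$, let $\cE_pG\in\X^\eps$ be defined by
\[
q_p(\cE_pG,v)=\int G\cdot Dv\di\mu_\eps,\qquad v\in\X^\eps.
\]
We define $\cE_pG\in\WW$ for $G\in L^2(\mu)$ in the same way. The energy estimate gives
$\norm{D\cE_pG}_{|p|}^2\le\gamma|p|^{-1}\norm G^2$, which just fails to be integrable
in $\tau$ uniformly in $p_0$. The next lemma, a form of the energy identity of the
evolution problem, repairs this.

\begin{lemma}\label{l:square}
If $G$ does not depend on $p$ and $\norm G$ is its norm in $L^2(\mu_\eps)$, or in
$L^2(\mu)$, then for every $p_0>0$
\[
\int_\R\norm{D\cE_{p_0+\I\tau}G}_{p_0}^2\di\tau\le\gamma\norm G^2 .
\]
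\end{lemma}

\begin{proof}
Use the scalar product $\langle u,v\rangle=q_{p_0}(u,\bar v)$, whose norm is comparable
to $\norm{Dv}_{p_0}$. Write $b(u,\bar v)=\langle\mathsf Tu,v\rangle$ with $\mathsf T$
bounded, self-adjoint and non-negative. The integral of $G\cdot D\bar v$ over the
membrane is at most $\norm G\,\norm{\mathsf T^{1/2}v}$ in modulus. It therefore equals
$\langle v_0,\mathsf T^{1/2}v\rangle$ for some $v_0$ with $\norm{v_0}\le\norm G$. Thus
$\cE_{p_0+\I\tau}G=(I+\I\tau\mathsf T)^{-1}\mathsf T^{1/2}v_0$. The spectral theorem
concludes the proof, because $\int_\R s(1+\tau^2s^2)^{-1}\di\tau\le\pi$ for $s\ge0$.
\end{proof}

\subsection{The cell functions}
For $j=1,\dots,N$ we define $\chi^j,\omega^j\in\WW$ as follows. Put
\[
V^j=y_j+\chi^j,\qquad J^j=\Lambda_pDV^j,\qquad K^j=\Lambda_pD\omega^j-gP\ee_j ,
\]
and require that $H=J^j$ and $H=K^j$ satisfy
\begin{equation}\label{eq:cell}
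\int_YH\cdot D\psi\di\rho=0\qquad\text{for all }\psi\in\X_\# .
\end{equation}
Let $\cA$ and $\cB$ be the matrices with columns $\cA\ee_j=\int_YJ^j\di\rho$ and
$\cB\ee_j=\int_YK^j\di\rho$. We sum over repeated indices $j$, and omit $j$ when it plays
no role. Transform \eqref{eq:macro}, and test first with $(0,\psi)$ and then with
$(v,0)$. This gives
\begin{equation}\label{eq:fact}
\hat u^\eta=\phi+z,\qquad\hat w^\eta=\chi^j\partial_jz+\omega^j\partial_j\phi,
\end{equation}
where $z\in H^1_0(\Om)$ solves
\begin{equation}\label{eq:z}
\int_\Om(\cA\nabla z+\cB\nabla\phi)\cdot\nabla v\di x=\int_\Om\hat fv\di x,
\qquad v\in H^1_0(\Om).
\end{equation}

Fix $\varphi_0\in C_c^\infty(-d_0,d_0)$, non-negative and with integral $1$, and let
$\varphi_0^\#$ be its $1$-periodization. Since $H=PH$, the choice
$\psi(y)=\int_0^{y_i}(\varphi_0^\#-1)$ in \eqref{eq:cell} shows that
\begin{equation}\label{eq:face}
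\overline H_i:=\int_YH_i\di\rho=\int_Y\varphi_0^\#(y_i)H_i\di\rho,
\qquad\text{so that}\quad|\overline H|\le\gamma\norm H_{1,S}.
\end{equation}

For $p\in\Sigma_\eta$ we choose a number $\beta$ with $\eta^2\le\beta\le\min(1,|p|)$. On
the line \eqref{eq:line} we always take $\beta=\min(1,p_0)$. We set
\[
m=\begin{cases}1&\text{in case (CD)},\\1+|p|&\text{in case (CC)},\end{cases}
\qquad n=1+|p|^{-1/2},\qquad\kappa=1+\sum_j\norm{D\omega^j}_\beta .
\]

\begin{lemma}\label{l:cell}
Assume {\rm(CD)} or {\rm(CC)}. For $p\in\Sigma_\eta$ and $\xi\in\C^N$,
\begin{gather}
\norm{DV}_{|p|}+\norm\chi_1\le\gamma m^{1/2},\qquad
\norm1_{|p|,S}+\norm\chi_{|p|,S}+\norm J_{1,S}\le\gamma m,\label{eq:chi}\\
\norm\omega_1+\norm\omega_{|p|,S}+\norm K_{1,S}\le\gamma\kappa,\qquad
\kappa\le\gamma n,\label{eq:omega}\\
|\cA|\le\gamma m,\qquad|\cB|\le\gamma\kappa,\qquad
\re\big(e^{-\I\theta_p}\cA\xi\cdot\bar\xi\big)\ge\gamma^{-1}m|\xi|^2.\label{eq:AB}
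\end{gather}
Moreover, on the line \eqref{eq:line},
\begin{equation}\label{eq:kappa}
\int_\R\frac{\kappa^2}{|1+p|^2}\di\tau\le\gamma .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:coerc} and \eqref{eq:cell},
$\norm{DV^j}_{|p|}\le\gamma\norm{P\ee_j+D\psi}_{|p|}$ for all $\psi\in\X_\#$. In case (CC)
take $\psi=0$. In case (CD) take $\psi\in C_c^\infty((0,1)^N)$ equal to $-y_j$ in
$Y\setminus S$, so that $P\ee_j+D\psi$ vanishes on the membrane. In both cases
$\norm{DV}_{|p|}\le\gamma m^{1/2}$, and Lemma~\ref{l:poinc}(i) bounds $\norm\chi_1$.
Since $\mu(S)=0$ in case (CD), in both cases
\[
\norm G_{|p|,S}\le m^{1/2}\norm G_1,\qquad
\norm{\Lambda_pG}_{1,S}\le\gamma m^{1/2}\norm G_{|p|}.
\]
This proves \eqref{eq:chi}.

The energy estimate gives $\norm{D\omega}_{|p|}\le\gamma n$, hence $\kappa\le\gamma n$.
Lemma~\ref{l:poinc}(i) gives $\norm\omega_1\le\gamma\kappa$, and clearly
$\norm K_0\le\gamma\kappa$. This proves \eqref{eq:omega} in case (CD). In case (CC) it
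remains to show that
\begin{equation}\label{eq:rest}
|p|\,\norm{D\omega}_{L^2(\mu)}+|p|^{1/2}\norm\omega_{L^2(\mu)}\le\gamma\kappa .
\end{equation}
For $|p|\le1$ this is contained in the bounds just obtained. Let $|p|\ge1$. As $\Ga$ is
connected, the Poincar\'e inequality on $\Ga$, or on the product
$\Ga\times(-\eta/2,\eta/2)$, gives
$\norm\omega_{L^2(\mu)}\le\gamma\norm{D\omega}_{L^2(\mu)}$. Extend the restriction of
$\omega$ to $\Ga^\eta$ to the collar $|r|<r_0$, by repeated even reflection in $r$ if
$\eta>0$ and as a constant in $r$ if $\eta=0$. Then multiply it by a fixed cut-off
function of $r$ which equals $1$ on $\Ga^{\eta_0}$. At most $\gamma/\eta$ reflected copies
are needed, so we obtain $\omega'\in\X_\#$ with
\[
\omega'=\omega\ \text{on }\Ga^\eta,\qquad\norm{D\omega'}_1\le\gamma\norm{D\omega}_{L^2(\mu)}.
\]
Testing \eqref{eq:cell} with $\overline{\omega'}$ yields
$|p|\,\norm{D\omega}^2_{L^2(\mu)}\le\gamma\kappa\norm{D\omega'}_1$. Hence
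$|p|\,\norm{D\omega}_{L^2(\mu)}\le\gamma\kappa$, and \eqref{eq:rest} follows.

The upper bounds in \eqref{eq:AB} come from \eqref{eq:face}. With $V_\xi=\xi_jV^j$,
equation \eqref{eq:cell} gives $\cA\xi\cdot\bar\xi=q_p(V_\xi,\overline{V_\xi})$. By
\eqref{eq:coerc}, the real part in \eqref{eq:AB} is at least
$\gamma^{-1}\norm{DV_\xi}^2_{|p|}$, which is at least $\gamma^{-1}|\xi|^2$ by
\eqref{eq:mean}. In case (CC) we also have
$\norm{DV_\xi}_{L^2(\mu)}\ge\gamma^{-1}|\xi|$. For $\eta=0$ this is \eqref{eq:CC}. For
$\eta>0$, note that $y\mapsto V_\xi(y+r\nu(y))$ is the sum of $\xi\cdot y$ and a periodic
function on $\Ga$, apply \eqref{eq:CC} to it, and average over $|r|<\eta/2$.

Finally, $\omega^j-\cE_p(P\ee_j)$ solves a problem whose right-hand side is a bounded
field in $E^\eta$. Thus $\norm{D\omega^j-D\cE_p(P\ee_j)}_{|p|}\le\gamma$. Since
$\beta\le p_0$ and $|1+p|^2\ge1+\tau^2$, Lemma~\ref{l:square} gives \eqref{eq:kappa}.
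\end{proof}

By \eqref{eq:AB}, the constant matrix $m^{-1}e^{-\I\theta_p}\cA$ is bounded and strongly
elliptic, uniformly in $p$ and $\eta$. The $H^2$ estimate for the Dirichlet problem
\cite[Chapter 4]{McL}, applied to \eqref{eq:z}, gives
\begin{equation}\label{eq:H2}
m\norm z_{H^2(\Om)}\le\gamma M,\qquad\text{where}\quad
M=\norm{\hat f}_{L^2(\Om)}+\kappa\norm\phi_{H^2(\Om)} .
\end{equation}
By \eqref{eq:phi}, \eqref{eq:kappa} and Plancherel's theorem, on the line \eqref{eq:line}
\begin{equation}\label{eq:M}
\int_\R M^2\di\tau\le\gamma\big(\norm f^2_{L^2(\Om_T)}+\norm\uz^2_{H^2(\Om)}\big).
\end{equation}

\subsection{The limit $\eta\to0$: proof of \eqref{eq:eta}}
In this subsection we display the dependence on $\eta$.

\begin{prop}\label{p:conc}
Assume {\rm(CD)} or {\rm(CC)}. For $0<\eta\le\eta_0$ and $p\in\Sigma_\eta$,
\[
|\cA_\eta-\cA_0|\le\gamma\,\eta\,n^2m,\qquad|\cB_\eta-\cB_0|\le\gamma\,\eta\,n^3m .
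\]
\end{prop}

\begin{proof}
We repeatedly use the inequality $\norm G_1\le n\norm G_{|p|}$. Let $\Theta$ be the
identity outside the collar $|r|<r_0$, and inside it let
\[
\Theta(y+r\nu(y))=y+r_0\,\frac{(|r|-\eta/2)_+}{r_0-\eta/2}\,\operatorname{sign}(r)\,\nu(y).
\]
This map collapses $\Ga^\eta$ onto $\Ga$. It sends the interior of $E^\eta$ one-to-one
onto $Y\setminus\Ga$, and there $\nabla\Theta$ and its inverse equal $I+O(\eta)$. Put
$\widetilde V^j=V^j_0\circ\Theta$. Then $\widetilde V^j-y_j$ is periodic and of class $H^1$.
In the membrane, $\nabla\widetilde V(y+r\nu)=(I+O(\eta))\nabla^BV_0(y)$. Changing
variables, we find that $\norm{D\widetilde V}_{|p|}\le\gamma m^{1/2}$ and
\begin{equation}\label{eq:tilde}
\begin{aligned}
|q^\eta_p(\widetilde V^j,\widetilde V^i)-q^0_p(V^j_0,V^i_0)|&\le\gamma\eta m,\\
\Big|\int_Yg\,D\widetilde V\di\rho^\eta-\int_Yg\,DV_0\di\rho^0\Big|&\le\gamma\eta nm^{1/2}.
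\end{aligned}
\end{equation}

We claim that, for all periodic $\psi$ of class $H^1$,
\begin{equation}\label{eq:consist}
|q^\eta_p(\widetilde V,\psi)|\le\gamma\,\eta\,n^2m^{1/2}\norm{D\psi}_{|p|} .
\end{equation}
For $y\in\Ga$ let $\psi^\pm(y)=\psi(y\pm\eta\nu/2)$, and let $\psi^*(y)$ be the average of
$\psi(y+r\nu)$ over $|r|<\eta/2$. Then $\psi^*\in H^1(\Ga)$ and
\begin{equation}\label{eq:avg}
\norm{\psi^\pm-\psi^*}_{L^2(\Ga)}\le\gamma\eta\norm{\nabla\psi}_{L^2(\mu^\eta)}
\le\gamma\eta n\norm{D\psi}_{|p|}.
\end{equation}
The function $\chi_0$ is harmonic on both sides of $\Ga$, and
$\norm{\chi_0}_{H^1(\Ga)}\le\gamma nm^{1/2}$ by \eqref{eq:chi}. The Dirichlet-to-Neumann
map of a smooth domain is bounded from $H^1$ to $L^2$ of the boundary
\cite[Chapter 4]{McL}. Hence the normal derivatives from the two sides satisfy
\begin{equation}\label{eq:DN}
\norm{\partial_\nu V_0^{\rm int}}_{L^2(\Ga)}+\norm{\partial_\nu V_0^{\rm out}}_{L^2(\Ga)}
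\le\gamma nm^{1/2}.
\end{equation}
In $E^\eta$ we change variables by $\Theta$ and use Green's formula. In $\Ga^\eta$ we use
normal coordinates. There the metric is the sum of $\mathrm dr^2$ and a tangential part
which differs by $O(\eta)$ from the metric of $\Ga$, and $\widetilde V$ does not depend on
$r$. Up to an error bounded by $\gamma\eta m^{1/2}\norm{D\psi}_{|p|}$, we find that
$q_p^\eta(\widetilde V,\psi)$ equals
\[
\int_\Ga\big(\lin\,\partial_\nu V_0^{\rm int}\,\psi^-
-\lout\,\partial_\nu V_0^{\rm out}\,\psi^++p\,\nabla^BV_0\cdot\nabla^B\psi^*\big)\di\sigma .
\]
If $\psi^\pm$ are replaced by $\psi^*$, this integral vanishes, by \eqref{eq:cell} for
$\eta=0$ tested with an extension of $\psi^*$. So \eqref{eq:consist} follows from
\eqref{eq:avg} and \eqref{eq:DN}.

Since $q^\eta_p(V_\eta,\psi)=0$ and $V_\eta-\widetilde V$ is periodic, \eqref{eq:coerc} and
\eqref{eq:consist} give
\begin{equation}\label{eq:VV}
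\norm{D(V_\eta-\widetilde V)}_{|p|}\le\gamma\,\eta\,n^2m^{1/2}.
\end{equation}
For any thickness, including zero, \eqref{eq:cell} implies
\[
\cA_{ij}=q_p(V^j,V^i),\qquad
\cB_{ij}=\int_YK^j\cdot DV^i\di\rho=-\ee_j\cdot\int_Yg\,DV^i\di\rho .
\]
It remains to insert \eqref{eq:VV} and \eqref{eq:tilde} in these formulas.
\end{proof}

Now subtract the equations \eqref{eq:z} for $z_\eta$ and $z_0$. By
Proposition~\ref{p:conc}, \eqref{eq:AB} and \eqref{eq:H2},
\begin{equation}\label{eq:zz}
\norm{\hat u^\eta-\hat u^0}_{H^1(\Om)}=\norm{z_\eta-z_0}_{H^1(\Om)}
\le\gamma\eta\big(n^2\norm{\hat f}_{L^2(\Om)}+n^3\norm\phi_{H^2(\Om)}\big).
\end{equation}
On the line \eqref{eq:line} we have $n^2\le2(1+T)$ and
\[
\int_\R\frac{n^6}{|1+p|^2}\di\tau\le\gamma+\gamma\int_\R|p|^{-3}\di\tau\le\gamma(1+T)^2 .
\]
Thus \eqref{eq:eta} follows from \eqref{eq:planch}.\hfill$\Box$

\section{Homogenization of the microscopic problem}\label{s:hom}

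Throughout this section we assume (CD) or (CC). In the first two subsections
$p\in\Sigma_\eta$ is fixed, $\hat f\in L^2(\Om)$ and $\phi\in H^1_0(\Om)\cap H^2(\Om)$ are
arbitrary, and $z_\eps$, $z$, $M$ are defined by \eqref{eq:zeps}, \eqref{eq:z},
\eqref{eq:H2}. Cell functions which occur in $\Om$ are evaluated at $x/\eps$, and
elements of $\X^\eps$ are extended by zero.

\subsection{The approximate solution}
Let $\vartheta=\varphi_0*\mathbf 1_{[0,1]}$ and, for $k\in\ZZ^N$,
\[
\vartheta_k(x)=\prod_{j=1}^N\vartheta\Big(\frac{x_j}\eps-k_j\Big),\qquad
\vartheta^i_k(x)=\varphi_0\Big(\frac{x_i}\eps-k_i\Big)
\prod_{j\ne i}\vartheta\Big(\frac{x_j}\eps-k_j\Big).
\]
The $\vartheta_k$ form a smooth partition of unity. The support of $\vartheta_k$ lies in the
interior of $Q_k$, that of $\nabla\vartheta_k$ in $\eps S$, and that of $\vartheta^i_k$ in
$\eps S\cap Q_k\cap Q_{k-\ee_i}$. Since $\vartheta'=\varphi_0-\varphi_0(\cdot-1)$, for any
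numbers $t_k$ we have
\begin{equation}\label{eq:parts}
\partial_i\sum_kt_k\vartheta_k=\frac1\eps\sum_k(t_k-t_{k-\ee_i})\vartheta^i_k,
\qquad\sum_k\vartheta^i_k(x)=\varphi_0^\#(x_i/\eps).
\end{equation}

Let $h\in H^1_0(\Om)\cap H^2(\Om)$. For $k\in\cK$, let $\ell_k[h]$ be the affine function
such that $h-\ell_k[h]$ and its gradient have zero mean in $Y_k$. For $k\notin\cK$ put
$\ell_k[h]=0$. We write $l\sim k$ if $|l-k|_\infty\le1$, and we set
\[
\delta_k[h]=\max_{l\sim k}\Big(\norm{\nabla h-\nabla\ell_l[h]}_{1,Y_k\cap\Om}
+\eps^{-1}\norm{h-\ell_l[h]}_{L^2(Y_k\cap\Om)}\Big).
\]
For $l\sim k$ we have
\begin{equation}\label{eq:diff}
|\nabla\ell_l[h]-\nabla\ell_k[h]|+\eps^{-1}\sup_{Y_k}|\ell_l[h]-\ell_k[h]|
\le\gamma\eps^{-N/2}\delta_k[h].
\end{equation}
Indeed, either both affine functions vanish, or $Y_k\subset\Om$ and we can use the
equivalence of norms on affine functions.

We call $k$ an \emph{interior} index if $l\in\cK$ for all $l\sim k$. The other indices for
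which $Y_k$ meets $\Om$ are \emph{boundary} indices; for them $Q_k\cap\Om\subset L_{R_0}$,
where $R_0$ depends only on $N$ and $\gamma_1$. We claim that
\begin{equation}\label{eq:delta}
\sum_{k\text{ interior}}\delta_k[h]^2\le\gamma\eps^2\norm h^2_{H^2(\Om)},\qquad
\sum_{k\text{ boundary}}\delta_k[h]^2\le\gamma\eps\norm h^2_{H^2(\Om)} .
\end{equation}
For interior $k$, Lemma~\ref{l:poinc}(i), applied to $\nabla h$ in $Q_l\supset Y_k$, and the
usual Poincar\'e inequality give
$\delta_k[h]\le\gamma\eps\max_{l\sim k}\norm{\nabla^2h}_{L^2(Q_l)}$. For boundary $k$, the
bound $\rho_\eps(Y_k)\le\gamma\eps^N$ gives
\[
\delta_k[h]\le\gamma\big(\norm{\nabla h}_{1,Q_k\cap\Om}+\eps^{-1}\norm h_{L^2(Q_k\cap\Om)}\big).
\]
Summing the squares, and using Lemma~\ref{l:poinc}(ii) and (iii) in the second case, we
obtain \eqref{eq:delta}.

Let $\xi_k=\nabla\ell_k[z]$ and $\zeta_k=\nabla\ell_k[\phi]$. The approximate solution is
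\[
Z=\sum_k\vartheta_kZ_k,\qquad Z_k=\ell_k[z]+\eps\,\xi_{k,j}\chi^j+\eps\,\zeta_{k,j}\omega^j .
\]
It is supported where the structure is periodic, so $Z\in\X^\eps$. With
$\Xi=\sum_k\vartheta_k\xi_k$ and $\Upsilon=\sum_k\vartheta_k\zeta_k$, we have
\begin{equation}\label{eq:DZ}
DZ=\Xi_jDV^j+\Upsilon_jD\omega^j+\rr,\qquad\rr=\sum_lZ_l\,D\vartheta_l .
\end{equation}
Put $\Delta_k=m\,\delta_k[z]+\kappa\,\delta_k[\phi]$. By \eqref{eq:delta} and \eqref{eq:H2},
\begin{equation}\label{eq:Delta}
\sum_{k\text{ interior}}\Delta_k^2\le\gamma\eps^2M^2,\qquad
\sum_{k\text{ boundary}}\Delta_k^2\le\gamma\eps M^2 .
\end{equation}
In $Y_k$ we can write $\rr=\sum_{l\sim k}(Z_l-Z_k)D\vartheta_l$. Hence, by \eqref{eq:diff},
\[
|\rr|\le\gamma\eps^{-N/2}\,\mathbf 1_{\eps S}
\big((1+|\chi|)\,\delta_k[z]+|\omega|\,\delta_k[\phi]\big)\qquad\text{in }Y_k .
\]
Moreover $\rr=0$ in $Y_k$ unless $Y_k\subset\Om\setminus L_{\gamma_1}$. Using
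\eqref{eq:chi}, \eqref{eq:omega} and the definition of $\delta_k$, we arrive at
\begin{equation}\label{eq:local}
\norm\rr_{|p|,Y_k}+m\norm{\nabla z-\Xi}_{1,Y_k\cap\Om}
+\kappa\norm{\nabla\phi-\Upsilon}_{1,Y_k\cap\Om}\le\gamma\Delta_k .
\end{equation}

\subsection{Estimates at a fixed frequency}
One part of the error has to be treated separately for small $|p|$. It is generated by
the field
\[
G[\phi]=P_\eps(\nabla\phi-\Upsilon)\in L^2(\mu_\eps).
\]
Note that the linear map $\phi\mapsto G[\phi]$ does not depend on $p$. We also write
\[
\cG(x,y)=\partial_jz(x)\,DV^j(y)+\partial_j\phi(x)\big(P(y)\ee_j+D\omega^j(y)\big).
\]

\begin{prop}\label{p:res}
For every $p\in\Sigma_\eta$,
\begin{gather}
\norm{z_\eps-z-\cE_pG[\phi]}_{L^2(\Om)}\le\gamma\eps M,\label{eq:resL2}\\
\int_\Om\norm{\unf(D\phi+Dz_\eps)-\cG}^2_\beta\di x
\le\gamma\eps M^2+\gamma\norm{D\cE_pG[\phi]}^2_\beta .\label{eq:resH1}
\end{gather}
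Moreover, let $\varphi\in L^2(\Om)$ and let $v_\varphi\in\X^\eps$ solve
$q_p(v_\varphi,v)=\int_\Om\varphi v\di x$ for all $v\in\X^\eps$. Then, for $R\ge1$,
\begin{equation}\label{eq:dual}
\norm{Dv_\varphi}_{|p|}\le\gamma\norm\varphi_{L^2(\Om)},\qquad
\norm{Dv_\varphi}_{|p|,L_R}\le\gamma_R\sqrt\eps\,\norm\varphi_{L^2(\Om)} .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: the residual.} Let $W=z_\eps-\cE_pG[\phi]-Z$. By \eqref{eq:DZ},
\[
\Lambda_pDZ=\Xi_jJ^j+\Upsilon_jK^j+gP_\eps\Upsilon+\Lambda_p\rr .
\]
Thus \eqref{eq:zeps} and \eqref{eq:z} give $q_p(W,v)=I_1+I_2+I_3$ for $v\in\X^\eps$, where
\begin{align*}
I_1&=\int_\Om\big(\cA(\nabla z-\Xi)+\cB(\nabla\phi-\Upsilon)\big)\cdot\nabla v\di x,\\
I_2&=-\int_{\Om\setminus\Ga^{\eps,\eta}}\lambda^\eps(\nabla\phi-\Upsilon)\cdot\nabla v\di x
-\int_\Om\Lambda_p\rr\cdot Dv\di\rho_\eps,\\
I_3&=\int_\Om(\cA\Xi+\cB\Upsilon)\cdot\nabla v\di x
-\int_\Om(\Xi_jJ^j+\Upsilon_jK^j)\cdot Dv\di\rho_\eps .
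\end{align*}
By \eqref{eq:CS}, \eqref{eq:AB} and \eqref{eq:local},
$|I_1|+|I_2|\le\gamma\sum_k\Delta_k\norm{Dv}_{|p|,Y_k}$.

The term $I_3$ is a sum of $2N$ terms of the form
\[
I=\int\Psi\,\overline H\cdot\nabla v\di x-\int\Psi\,H\cdot Dv\di\rho_\eps,
\qquad\Psi=\sum_kt_k\vartheta_k,
\]
where $(H,t_k)$ is either $(J^j,\xi_{k,j})$ or $(K^j,\zeta_{k,j})$. The periodization of
$y\mapsto(\Psi v)(\eps y)$ belongs to $\X_\#$, so \eqref{eq:cell} gives
$\int H\cdot D(\Psi v)\di\rho_\eps=0$. Also $\int\overline H\cdot\nabla(\Psi v)\di x=0$.
Therefore, by \eqref{eq:parts},
\[
I=\frac1\eps\sum_{i,k}(t_k-t_{k-\ee_i})
\Big(\int v\,\vartheta^i_kH_i\di\rho_\eps-\int v\,\vartheta^i_k\overline H_i\di x\Big).
\]
If $t_k\ne t_{k-\ee_i}$, then $k$ or $k-\ee_i$ belongs to $\cK$, and the structure is
periodic on the support of $\vartheta^i_k$. In that case the last bracket vanishes when $v$
is replaced by a constant, because of \eqref{eq:face} and the second identity in
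\eqref{eq:parts}. By Lemma~\ref{l:poinc}(i) and \eqref{eq:face}, its modulus is at most
\[
\gamma\eps^{N/2}\norm H_{1,S}\,\inf_c\norm{v-c}_{1,Q_k}
\le\gamma\eps^{N/2+1}\norm H_{1,S}\norm{Dv}_{\eta^2,Q_k}.
\]
By \eqref{eq:diff}, \eqref{eq:chi} and \eqref{eq:omega}, we conclude that
$|I_3|\le\gamma\sum_k\Delta_k\norm{Dv}_{|p|,Q_k}$. In view of \eqref{eq:Delta},
\begin{equation}\label{eq:resid}
|q_p(W,v)|\le\gamma M\big(\eps\norm{Dv}_{|p|}+\sqrt\eps\,\norm{Dv}_{|p|,L_{R_0}}\big).
\end{equation}
In particular, by \eqref{eq:coerc},
\begin{equation}\label{eq:W}
\norm{DW}_{|p|}\le\gamma\sqrt\eps\,M .
\end{equation}

\emph{Step 2: proof of \eqref{eq:resH1}.} Let
$\cG_k=\xi_{k,j}DV^j+\zeta_{k,j}(P\ee_j+D\omega^j)$, which is zero if $k\notin\cK$. Since
$\beta\le\min(1,|p|)$, we have $\norm{DV}_\beta\le\gamma m$ and
$\norm{P\ee_j+D\omega^j}_\beta\le\gamma\kappa$. Hence, for all $k$,
\[
\int_{Y_k\cap\Om}\norm{\cG(x,\cdot)-\cG_k}^2_\beta\di x\le\gamma\Delta_k^2 .
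\]
If $k\in\cK$, then in $Y_k$
\[
D\phi+DZ-\cG_k=P_\eps(\nabla\phi-\zeta_k)+(\Xi-\xi_k)_jDV^j+(\Upsilon-\zeta_k)_jD\omega^j+\rr .
\]
By \eqref{eq:diff} and \eqref{eq:local}, the norm $\norm\cdot_{\beta,Y_k}$ of this field is at
most $\gamma\Delta_k$. Now \eqref{eq:resH1} follows from \eqref{eq:unf}, \eqref{eq:Delta} and
\eqref{eq:W}.

\emph{Step 3: proof of \eqref{eq:dual}.} The first bound follows from \eqref{eq:coerc} and
Lemma~\ref{l:poinc}(ii). For the second, apply Step 1 to the data $\hat f=\varphi$, $\phi=0$.
For these data $v_\varphi=Z+W$ and $M=\norm\varphi_{L^2(\Om)}$. By \eqref{eq:DZ},
\eqref{eq:chi} and \eqref{eq:local},
\[
\norm{DZ}_{|p|,Y_k}\le\gamma m\norm{\nabla z}_{L^2(Q_k\cap\Om)}+\gamma\Delta_k .
\]
Sum the squares over the cells which meet $L_R$. Lemma~\ref{l:poinc}(iii), \eqref{eq:H2} and
\eqref{eq:Delta} give $\norm{DZ}_{|p|,L_R}\le\gamma_R\sqrt\eps\,M$, and we add \eqref{eq:W}.

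\emph{Step 4: proof of \eqref{eq:resL2}.} We return to general data. The form $q_p$ is
symmetric, so $\int_\Om\varphi W\di x=q_p(W,v_\varphi)$. By \eqref{eq:resid} and
\eqref{eq:dual}, $\norm W_{L^2(\Om)}\le\gamma\eps M$. Finally, from
$Z-z=\sum_l\vartheta_l(Z_l-z)$ we get
\[
\norm{Z-z}_{L^2(Y_k\cap\Om)}\le\gamma\eps\big(\delta_k[z]
+\norm\chi_1\norm{\nabla z}_{L^2(Q_k\cap\Om)}+\norm\omega_1\norm{\nabla\phi}_{L^2(Q_k\cap\Om)}\big).
\]
By Lemma~\ref{l:cell}, \eqref{eq:H2} and \eqref{eq:Delta}, this yields
$\norm{Z-z}_{L^2(\Om)}\le\gamma\eps M$.
\end{proof}

\subsection{Proof of Theorems \ref{t:main} and \ref{t:joint}}
We first estimate the term which was set aside.

\begin{lemma}\label{l:G}
Let $h\in H^1_0(\Om)\cap H^2(\Om)$ be independent of $p$. For $p\in\Sigma_\eta$,
\begin{equation}\label{eq:G1}
\norm{\cE_pG[h]}_{L^2(\Om)}\le\gamma\eps|p|^{-1/2}\norm h_{H^2(\Om)},
\end{equation}
and on the line \eqref{eq:line}
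\begin{equation}\label{eq:G2}
\int_\R\Big(\norm{\cE_pG[h]}^2_{L^2(\Om)}+\eps\norm{D\cE_pG[h]}^2_\beta\Big)
\frac{\di\tau}{|1+p|^2}\le\gamma\eps^2\norm h^2_{H^2(\Om)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $\norm h_{H^2(\Om)}=1$. Write $G[h]=G'+G''$, where $G'$ is the restriction of $G[h]$ to
the cells with interior index. Then $G''$ vanishes outside $L_{R_0}$, and \eqref{eq:delta}
gives
\begin{equation}\label{eq:GG}
\norm{G'}_{L^2(\mu_\eps)}\le\gamma\eps,\qquad\norm{G''}_{L^2(\mu_\eps)}\le\gamma\sqrt\eps .
\end{equation}
Let $\norm\varphi_{L^2(\Om)}=1$ and $v=v_\varphi$. We have
$\int_\Om\varphi\,\cE_pG[h]\di x=\int G[h]\cdot Dv\di\mu_\eps$, so \eqref{eq:G1} follows from
\eqref{eq:GG} and \eqref{eq:dual}.

The gradient term in \eqref{eq:G2} is bounded by Lemma~\ref{l:square} and \eqref{eq:GG}. The
other term is bounded by \eqref{eq:G1} on the part of the line where $|p|\ge1$. Let now
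$|p|\le1$, $z'=\cE_pG'$ and $z''=\cE_pG''$. We claim that
\begin{equation}\label{eq:claim}
\norm{z'}_{L^2(\Om)}\le\gamma\norm{Dz'}_{\eta^2},\qquad
\norm{z''}_{L^2(\Om)}\le\gamma\sqrt\eps\,\big(\norm{Dz''}_{\eta^2}+\sqrt\eps\big).
\end{equation}
Since $\eta^2\le p_0$ and $|\tau|\le1$, these bounds, Lemma~\ref{l:square} and \eqref{eq:GG}
complete the proof of \eqref{eq:G2}.

The first inequality in \eqref{eq:claim} is Lemma~\ref{l:poinc}(ii). For the second, take
$\psi\in C^\infty(\overline\Om)$ with $0\le\psi\le1$ and $|\nabla\psi|\le\gamma/\eps$, equal to
$1$ near $L_{R_0}$ and supported in the closure of $L:=L_{R_0+1}$. Then
\begin{align*}
\int_\Om\varphi z''\di x&=\int G''\cdot D(\psi v)\di\mu_\eps=q_p(z'',\psi v)\\
&=\int_\Om\varphi\,\psi z''\di x+\int_L\Lambda_p\,(v\,Dz''-z''Dv)\cdot\nabla\psi\di\rho_\eps ,
\end{align*}
where we used $q_p(v,\psi z'')=\int_\Om\varphi\,\psi z''\di x$. By Lemma~\ref{l:poinc}(ii) and
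\eqref{eq:dual},
\[
\norm{z''}_{1,L}\le\gamma\eps\norm{Dz''}_{\eta^2},\qquad\norm v_{1,L}\le\gamma\eps^{3/2}.
\]
As $|p|\le1$, we have $\norm{\Lambda_pDv}_{1,L}\le\gamma\norm{Dv}_{|p|,L}\le\gamma\sqrt\eps$.
Finally, the energy estimate gives
$|p|\,\norm{Dz''}_{L^2(\mu_\eps)}\le\gamma\norm{G''}_{L^2(\mu_\eps)}$, so that
$\norm{\Lambda_pDz''}_1\le\gamma(\norm{Dz''}_{\eta^2}+\sqrt\eps)$. These four bounds and the
Cauchy--Schwarz inequality prove \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $\phi$ as in \eqref{eq:phi}, so that $G[\phi]=(1+p)^{-1}G[\uz]$. By \eqref{eq:phi} and
\eqref{eq:fact},
\[
\hat u^\eta_\eps-\hat u^\eta=z_\eps-z,\qquad\hat\cR=\unf(D\phi+Dz_\eps)-\cG .
\]
Integrate the square of \eqref{eq:resL2}, and \eqref{eq:resH1}, along the line
\eqref{eq:line}. By \eqref{eq:M}, \eqref{eq:G2} and \eqref{eq:planch} we obtain
\eqref{eq:L2} and $\int_{\Om_T}\norm\cR^2_\beta\di x\di t\le\gamma\eps\cN^2$. The latter
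implies \eqref{eq:H1}, because $\beta\ge(1+T)^{-1}$.

Let $f=0$. In $\Sigma_\eta$ we have $|1+p|\ge\gamma^{-1}(1+|p|)$. Hence \eqref{eq:resL2},
\eqref{eq:G1} and $\kappa\le\gamma n$ give
\[
\norm{z_\eps-z}_{L^2(\Om)}\le\gamma\eps\,(|p|+|p|^2)^{-1/2}\norm\uz_{H^2(\Om)},
\qquad p\in\Sigma_\eta .
\]
The function $z_\eps-z$ is holomorphic in $\C\setminus(-\infty,0]$ and is $O(1/|p|)$ in
$\Sigma_\eta$. Its inverse transform is therefore given by a contour integral
\cite[Section 2.6]{ABHN}:
\[
u^\eta_\eps(t)-u^\eta(t)=\frac1{2\pi\I}\int_{\mathcal C_t}e^{pt}(z_\eps-z)\di p .
\]
Here $\mathcal C_t$ is the boundary of $\{|\arg p|\le3\pi/4,\ |p|\ge1/t\}$, oriented upwards;
it lies in $\Sigma_\eta$ when $\eta^2t\le1$. On $\mathcal C_t$ we have
$(|p|+|p|^2)^{-1/2}\le t(1+t)^{-1/2}$, while
$\int_{\mathcal C_t}|e^{pt}|\,|\mathrm dp|\le\gamma/t$. This proves \eqref{eq:point}.
\end{proof}

Estimate \eqref{eq:joint} is the sum of \eqref{eq:L2} and \eqref{eq:eta}, so
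Theorem~\ref{t:joint} is proved as well.

\subsection{Optimality: proof of Theorem \ref{t:sharp}}
Suppose that $\norm{u^0_\eps-u^0}_{L^2(\Om_T)}=o(\eps)$ along a sequence. Let
$\varphi\in C_c^\infty(\Om_T)$ and let $\Psi$ be a smooth periodic vector field. An
integration by parts shows that
\[
\int_{\Om_T}\nabla(u^0_\eps-u^0)\cdot\Psi(x/\eps)\,\varphi\di x\di t\to0
\]
along that sequence. By \eqref{eq:H1}, the same integral tends to the integral of
$\nabla_yw^0\cdot\Psi\varphi$ over $\Om_T\times Y$. Hence $w^0=0$.

Put $v(t)=\int_0^tu^0\di t'$, and test \eqref{eq:macro} with $(0,\varphi(x)\psi(y))$, where
$\varphi$ and $\psi$ are smooth. We use \eqref{eq:curv} and the identity
$\int_Y\lambda\nabla\psi\di y=-[\lambda]\int_\Ga\psi\nu\di\sigma$. For a.e.\ $t$ and all
$y\in\Ga$ we get
\[
\nu(y)\cdot\nabla_x\big(\mathsf H(y)(u^0(t)-\uz)-[\lambda]v(t)\big)=0\qquad\text{in }\Om .
\]
A function in $H^1_0(\Om)$ whose derivative in one direction vanishes is zero. Thus
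\[
\mathsf H(y)(v_t-\uz)=[\lambda]\,v\qquad\text{in $\Om_T$, for every }y\in\Ga .
\]
Recall that $[\lambda]\ne0$ and $v(0)=0$. If $\uz=0$, this equation forces $v=0$. If
$\mathsf H$ takes two different values, it gives $v_t=\uz$, then $v=0$, and finally $\uz=0$.
In both cases $u^0=0$, $w^0=0$ and $\uz=0$, so that $f=0$ by \eqref{eq:macro}. This
contradicts the assumption on the data.\hfill$\Box$

\section{Other geometries and scalings}\label{s:other}

\subsection{General periodic sets: proof of Theorem \ref{t:general}}
Conditions (CD) and (CC) were used only in Lemma~\ref{l:cell}, and only to control large
values of $|p|$. Fix $R\ge1$. For $p\in\Sigma_\eta$ with $|p|\le R$, estimates
\eqref{eq:chi}--\eqref{eq:AB} hold for any $E$, with $m=1$ and with $\gamma_R$ in place of
$\gamma$. To see this, take $\psi=0$ at the beginning of the proof of that lemma, obtain
\eqref{eq:rest} as in the case $|p|\le1$, and use only \eqref{eq:mean} for the lower bound on
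$\cA$. Hence \eqref{eq:zz}, \eqref{eq:resL2} and \eqref{eq:G1} give
\[
\norm{z_\eps-z_\eta}_{L^2(\Om)}\le\gamma_R\,\eps\,M_*,\qquad
\norm{z_\eta-z_0}_{L^2(\Om)}\le\gamma_R\,\eta\,n^2M_*\qquad(|p|\le R),
\]
where $M_*=\norm{\hat f}_{L^2(\Om)}+n\norm\phi_{H^2(\Om)}$. On the other hand, the energy
estimates in $\X^\eps$ and in $\VV$, together with Lemma~\ref{l:poinc} and \eqref{eq:mean},
give
\[
\norm{z_\eps}_{L^2(\Om)}+\norm{z_\eta}_{L^2(\Om)}\le\gamma M_*\qquad\text{for all }p\in\Sigma_\eta .
\]
The line $\re p=1$ is contained in every $\Sigma_\eta$. On it $n\le2$, and $M_*$ is square
integrable and independent of $\eps$ and $\eta$. We apply Plancherel's theorem on this line,
using the first pair of bounds where $|p|\le R$ and the last bound elsewhere. Letting
$\eps\to0$ (respectively $\eta\to0$) and then $R\to\infty$, we obtain the two limits.
\hfill$\Box$

\subsection{Other scalings}
We restore the parameter $\alpha$ and assume (CD) or (CC) again. Since the constants in
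Theorem~\ref{t:main} do not involve $\alpha$, this parameter may depend on $\eps$ or $\eta$.

\begin{remark}
In \cite[Section 5]{AAGT}, problem \eqref{eq:thin} is studied with $\alpha$ replaced by
$\eps^{k-1}\alpha$ and $\uz$ by $\eps^{(1-k)/2}\uz$, where now $k$ is a real exponent. This
substitution leaves $\cN$ unchanged. Let $u_\eps$ be the corresponding solution, and let
$u_{(\eps)}$ be the first component of the solution of \eqref{eq:macro} with the same
substitution. Then, for every $k$,
\[
\norm{u_\eps-u_{(\eps)}}_{L^2(\Om_T)}
\le\gamma\eps\big(\norm f_{L^2(\Om_T)}+\sqrt\alpha\,\norm\uz_{H^2(\Om)}\big).
\]
If $f=0$, then $u_{(\eps)}(x,t)=\eps^{(1-k)/2}u^0(x,\eps^{1-k}t)$. For $k>1$ this is an initial
layer, and
\[
\norm{u_\eps}_{L^2(\Om_T)}\to\norm{u^0}_{L^2(\Om\times(0,\infty))}.
\]
In case (CC) the limit is positive when $\uz\ne0$, since \eqref{eq:fact} and \eqref{eq:H2} show
that $(1+p)\hat u^0(p)\to\uz$ as $p\to+\infty$. Thus the weak convergence to zero given by
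\cite[Theorem 2.18]{AAGT} is not strong, and $u_{(\eps)}$ describes the missing part.
\end{remark}

\begin{remark}
The choice $\alpha=\alpha_0\eta^2$ in \eqref{eq:thick} gives a dielectric constant
$\alpha_0\eta$, which is the scaling of \cite{AABG06}. For fixed $\alpha_0$, $T$, $f$ and $\uz$,
the quantity $\cN$ stays bounded, so \eqref{eq:L2} is again uniform in $\eta$. Suppose that,
along a sequence $\eta\to0$, the functions $u^\eta_\eps$ converge weakly in $L^2(\Om_T)$ to some
$\tilde u_\eps$ for each $\eps$. By \eqref{eq:L2} and lower semicontinuity,
$\norm{\tilde u_\eps-\tilde u_{\eps'}}_{L^2(\Om_T)}=O(\eps+\eps')$. Hence $\tilde u_\eps$
converges with rate $\eps$ to a function $\tilde u$, and \eqref{eq:L2} shows that
$u^\eta\rightharpoonup\tilde u$ along the same sequence. For the data considered here, the two
iterated limits of the potential therefore agree in this scaling too.
\end{remark}

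\end{document}
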